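\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\xb}{\overline{x}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of self-similarity for the\\ Fisher infinitesimal model without variability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
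We consider a population under trait-dependent selection in which each newborn receives the average of the traits of its parents. Frouvelle and Taing proved that Dirac masses are stable wherever the selection rate exceeds its infimum by less than~$\frac12$, and that well-prepared solutions, once centered and rescaled, converge in Fourier distance to an explicit heavy-tailed profile. We give a short self-contained proof of these results. One Lyapunov functional provides decay estimates which are linear in the initial moments. The lower bound on the variance then follows from one integration, and the convergence from a Taylor expansion in the unscaled variables.
\end{abstract}

\section{Introduction}

\subsection{The model with selection}

We are concerned with the long-time behavior of a sexual population structured by a trait~$x\in\R$. Its distribution~$f(t,\cdot)$ is a finite nonnegative measure, which evolves according to
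\begin{equation}\label{model}
  \partial_t f=B_0[f]-m(x)f,\qquad f(0,\cdot)=f^0.
\end{equation}
Here~$m$ is the selection rate. The reproduction operator~$B_0$ places each newborn at the midpoint of its parents: for every nonnegative Borel function~$h$,
\begin{equation*}
  \int_\R h\,B_0[f]=\frac1{\int_\R f}\iint_{\R^2}h\Big(\frac{x_1+x_2}2\Big)f(\d x_1)f(\d x_2),
\end{equation*}
and~$B_0[0]=0$. Frouvelle and Taing~\cite{FT} showed that a solution which starts close to a suitable Dirac mass concentrates, and that under a further condition on its initial moments it does so with a universal shape. Our purpose is to give a simpler proof of this theorem.

\bigskip

Equation~\eqref{model} is the zero-variance case of the infinitesimal model~\cite{BEV}, in which a Gaussian deviation is added to the mean parental trait. For a small positive variance, concentrated solutions were described in~\cite{CGP,Patout} by perturbative methods, and in~\cite{HM} by Hermite expansions. Closer to our approach, Guerand, Hillairet and Mirrahimi~\cite{GHM} control the mean, the variance and one high moment, and then compare the solution with a moving Gaussian. In that setting the Gaussian deviation keeps the variance away from zero. For~\eqref{model} the variance vanishes in the limit, and bounding it from below is one of the main difficulties.

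When~$m$ is constant, \eqref{model} reduces to a one-dimensional inelastic Maxwell model, whose self-similar profile was found in~\cite{BMP}. Pareschi and Toscani~\cite{PT} proved convergence to this profile, using the Fourier formulation of Bobylev~\cite{Bob} and a contraction in the distances of Gabetta, Toscani and Wennberg~\cite{GTW}.

\bigskip

To our knowledge, the only earlier proof with a general selection rate is that of~\cite{FT}. After a stability result, it improves the decay rates of the moments by three successive inductions. It then bounds the variance from below through a nonlinear differential inequality for a quotient of moments. Finally, it derives the equation of the rescaled Fourier transform, estimates the remainder and two of its derivatives, and interpolates between the resulting bounds.

We replace these steps by the following observations.
\begin{itemize}
\item Up to terms with time-integrable coefficients, a given moment, the highest moment and a power of the variance satisfy a triangular system of linear inequalities. A weighted sum of the three gives the final decay rate directly.
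\item The resulting bound is linear in the initial moments. It is noted in~\cite{FT} that~$e^{t/2}$ times the variance has a limit, which might however be zero. With a linear bound, this limit is seen to be close to the initial variance.
\item It is easier to rescale the explicit profile than the solution. The error made in this way is a sum of three elementary Taylor remainders.
\end{itemize}
The other ingredients are borrowed. The stability proof is a condensed form of the continuation argument of~\cite{FT}, the contraction is that of~\cite{PT}, and the bound on the gain term is a classical inequality of Povzner type~\cite{Pov}. All three are proved below, and no estimate is quoted from these works.

\bigskip

Section~\ref{sec-general} derives the evolution of the centered moments. Section~\ref{sec-moments} contains the stability result and the Lyapunov functional, and Section~\ref{sec-profile} the convergence to the profile.

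\subsection{Assumptions and main results}

We use the same notion of solution and the same hypotheses as~\cite{FT}.

\begin{definition}\label{def-solution}
A weak solution of~\eqref{model} is a family~$(f(t))_{t\ge0}$ of finite nonnegative measures, continuous in total variation, such that on every Borel set and for all~$t\ge0$,
\begin{equation}\label{mild}
  f(t)=e^{-mt}f^0+\int_0^te^{-m(t-\tau)}B_0[f(\tau)]\,\d\tau.
\end{equation}
\end{definition}

Such a solution exists and is unique when~$m$ is measurable and bounded below~\cite[Theorem~1.1]{FT}. Our proofs do not rely on this fact, since they apply to any weak solution. The stability criterion involves the function
\[
  \eta(x)=\inf_\R m+\frac12-m(x).
\]

\begin{assumption}\label{assumption}
The rate~$m$ is locally Lipschitz and bounded below, and~$m(x)/(1+x^2)$ is bounded above. We fix~$\xb_0\in\R$ and~$\delta$ with~$0<\delta<\eta(\xb_0)$, and a real number~$p\ge4$. The measure~$f^0$ is nonzero, has a finite moment of order~$p$, and has center of mass~$\xb_0$.
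\end{assumption}

This assumption is in force throughout. We write~$\rho=\int f$ for the mass, $g=f/\rho$ for the normalized distribution, and~$\av{h}=\int h\,g(t)$. We then set
\[
  \xb=\av{x},\qquad y=x-\xb,\qquad M_q=\av{|y|^q},\qquad \sigma=\sqrt{M_2},\qquad \omega_*=\delta-2^{1-p},
\]
and~$M_q^0=M_q(0)$. The letter~$C$ denotes constants which may depend on~$m,\xb_0,\delta$ and on the exponents~$p,q,\lambda,s,\omega$ below, but never on~$f^0$ or~$t$.

The first result is the local stability of Dirac masses.

\begin{theorem}\label{thm-stability}
There exists~$\varepsilon_0\in(0,1]$, depending only on~$m,\xb_0,\delta$, such that if~$M_4^0<\varepsilon_0$, then for all~$t\ge0$,
\[
  \eta(\xb(t))\ge\delta,\qquad M_2(t)\le M_2^0e^{-\delta t},\qquad M_4(t)\le M_4^0e^{-\delta t}.
\]
Moreover, $|\xb(t)-\xb_\infty|\le C\sqrt{M_4^0}\,e^{-\delta t/2}$ for some~$\xb_\infty\in\R$.
\end{theorem}

The $4$-Wasserstein distance from~$g(t)$ to the Dirac mass at~$\xb_\infty$ is at most~$M_4^{1/4}+|\xb-\xb_\infty|$, so it also decays exponentially. The next statement gives better rates, and its linear dependence on the initial moments is the key to the rest of the paper.

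\begin{proposition}\label{prop-linear}
Suppose that~$M_4^0<\varepsilon_0$. If~$q\in\{2\}\cup[3,p]$ and~$\lambda<\min(1-2^{1-q},\frac12+\omega_*)$, then for all~$t\ge0$,
\[
  M_q(t)\le C\,(M_q^0+M_p^0)\,e^{-\lambda t}.
\]
\end{proposition}

When~$M_p^0$ is small compared with~$M_2^0$, we deduce that the variance behaves as in the absence of selection.

\begin{theorem}\label{thm-variance}
Suppose that~$\omega_*>0$ and~$M_2^0>0$, and set~$\kappa=M_p^0/M_2^0$. There exists~$\kappa_0\in(0,1]$, depending only on~$m,\xb_0,\delta,p$, such that if~$\kappa<\kappa_0$, then~$M_4^0<\varepsilon_0$ and the following estimates hold for all~$t\ge0$.
\begin{itemize}
\item The quantity~$\theta(t)=e^{t/2}M_2(t)/M_2^0$ satisfies~$|\theta(t)-1|\le C\kappa^{\frac1{p-2}}\le\frac12$.
\item If~$q\in[3,p]$ and~$\lambda<\min(\frac12-2^{1-q},\omega_*)$, then~$M_q(t)/M_2(t)\le C\kappa^{\frac{q-2}{p-2}}e^{-\lambda t}$.
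\end{itemize}
\end{theorem}

We come to the main theorem. Let~$\gamma(t)$ be the image of~$g(t)$ under~$x\mapsto(x-\xb)/\sigma$, and let~$\gamma_0=\gamma(0)$. With the convention~$\widehat\gamma(\xi)=\int e^{-i\xi x}\gamma(\d x)$, the limit profile is
\[
  \gamma_\infty(x)=\frac2{\pi(1+x^2)^2},\qquad \widehat{\gamma_\infty}(\xi)=(1+|\xi|)e^{-|\xi|}.
\]
For~$s\in(2,3)$ we set
\[
  d_s(\gamma,\gamma_\infty)=\sup_{\xi\ne0}\frac{|\widehat\gamma(\xi)-\widehat{\gamma_\infty}(\xi)|}{|\xi|^s},
  \qquad \lambda_s=1-\frac s4-2^{1-s}.
\]
The function~$s\mapsto\lambda_s$ is strictly concave and vanishes at~$2$ and~$3$, so it is positive on~$(2,3)$.

\begin{theorem}\label{thm-main}
Suppose that~$p\ge5$, $\omega_*>0$, $M_2^0>0$ and~$\kappa<\kappa_0$. For all~$s\in(2,3)$, all~$\omega$ with~$0<\omega<\min(\frac14,\omega_*)$ and all~$t\ge0$, we have
\begin{equation}\label{main}
  d_s(\gamma(t),\gamma_\infty)\le\Big(d_s(\gamma_0,\gamma_\infty)+L\int_0^te^{(\frac12-2^{1-s}-\omega)\tau}\,\d\tau\Big)e^{-\lambda_st},
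\end{equation}
where~$L=C\kappa^{\frac1{p-2}}(M_2^0)^{1-\frac s2}$. In particular, whenever~$\frac12-2^{1-s}<\omega_*$, we have, with another constant~$L$ of the same form,
\begin{equation}\label{main-rate}
  d_s(\gamma(t),\gamma_\infty)\le\big(d_s(\gamma_0,\gamma_\infty)+L\big)e^{-\lambda_st}.
\end{equation}
\end{theorem}

\begin{remark}\label{rk-comparison}
For~$p=2k_0$, the first three statements above contain Theorem~1.2, Proposition~1.1 and Theorem~1.3 of~\cite{FT}. Theorem~\ref{thm-main} contains their Theorem~1.4 and the refinements in their Remark~1.1, where~$k_0\ge3$.

Indeed, if~$\omega_*\ge\frac14$, then~\eqref{main-rate} holds for every~$s\in(2,3)$. Otherwise, fix~$\omega\in(0,\omega_*)$, define~$s_0$ by~$\frac12-2^{1-s_0}=\omega$, and set
\[
  \bar s=2+4\omega,\qquad c_s=\omega-\frac{s-2}4=\lambda_s-\Big(\frac12-2^{1-s}-\omega\Big).
\]
Since~$c_{s_0}=\lambda_{s_0}>0$, we have~$2<s_0<\bar s<3$. For~$s<s_0$ we obtain~\eqref{main-rate}. For~$s=s_0$ the integral in~\eqref{main} equals~$t$. For~$s\in(s_0,\bar s)$ we have~$0<c_s<\lambda_s$ and
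\[
  d_s(\gamma(t),\gamma_\infty)\le d_s(\gamma_0,\gamma_\infty)e^{-\lambda_st}+\frac{L}{\lambda_s-c_s}\,e^{-c_st}.
\]
The proof in~\cite{FT} gives the smaller exponent~$\frac{s-1}2\omega-\frac{s-2}4$ in place of~$c_s$, so our ranges of~$s$ are larger. Remark~\ref{rk-sharp} shows that they are essentially optimal.
\end{remark}

\section{General estimates}\label{sec-general}

Adding a constant~$c$ to~$m$ multiplies~$f$ by~$e^{-ct}$ and changes neither~$g$ nor~$\eta$. From now on we therefore assume that~$\inf m=0$, so that~$\eta=\frac12-m$. We write~$\mu=m-\av m$, and~$\avv{\cdot}$ for the integral against~$g(t,\d x_1)g(t,\d x_2)$, with~$y_i=x_i-\xb$.

\subsection{Weak formulation in the moving frame}

The sign of~$m$ makes all the moments up to order~$p$ absolutely continuous in time, including the highest one. Differential identities and inequalities will accordingly be understood for almost every~$t$. Let~$\phi(x)=1+|x|^p$.

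\begin{lemma}\label{lem-weak}
The function~$\int\phi f(t)$ is locally bounded. If~$H:\R\to\mathbb C$ is~$C^1$ and~$(|H|+|H'|)/\phi$ is bounded, then~$\xb$ and~$\av{H(y)}$ are locally absolutely continuous, with~$\ddt\xb=-\av{\mu y}$ and
\begin{equation}\label{weak}
  \ddt\av{H(y)}=\avv{H(\tfrac{y_1+y_2}2)}-\av{H(y)}-\av{\mu H(y)}+\av{\mu y}\av{H'(y)}.
\end{equation}
\end{lemma}

\begin{proof}
The function~$\phi_n=\min(\phi,n)$ satisfies~$\phi_n(\frac{x_1+x_2}2)\le\phi_n(x_1)+\phi_n(x_2)$, hence~$\int\phi_nB_0[f]\le2\int\phi_nf$. Testing~\eqref{mild} against~$\phi_n$, applying Gr\"onwall's lemma and letting~$n\to\infty$, we get
\[
  \tfrac12\int\phi\,B_0[f(t)]\le\int\phi f(t)\le e^{2t}\int\phi f^0.
\]
Now let~$h\ge0$ be a Borel function. We test~\eqref{mild} against~$hm$ and integrate in time, using Tonelli's theorem and~$\int_\tau^tme^{-m(r-\tau)}\d r=1-e^{-m(t-\tau)}$. Adding~\eqref{mild} tested against~$h$ gives
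\[
  \int hf(t)+\int_0^t\!\!\int hmf(\tau)\,\d\tau=\int hf^0+\int_0^t\!\!\int hB_0[f(\tau)]\,\d\tau.
\]
The right-hand side is finite for~$h=\phi$. Thus~$\int\phi mf$ is locally integrable in time, and the identity extends to every Borel function~$h$ with~$h/\phi$ bounded.

By~\eqref{mild} we have~$\rho>0$, and~$h=1$ gives~$\ddt\rho=(1-\av m)\rho$. The quotient rule then yields
\[
  \int hg(t)=\int hg(0)+\int_0^t\!\!\int h\,\dot g(\tau)\,\d\tau,\qquad \dot g:=B_0[g]-g-\mu g,
\]
where~$\int\phi\,|\dot g|$ is locally integrable. For~$h=x$ we find~$\ddt\xb=-\av{\mu y}$, which is locally bounded because~$m$ grows at most quadratically.

Finally, let~$h(t,x)=H(x-\xb(t))$. On bounded time intervals, $h$ and~$\partial_th=\av{\mu y}H'(y)$ are dominated by a multiple of~$\phi$. Inserting~$h(t)=h(\tau)+\int_\tau^t\partial_rh\,\d r$ in the last display and using Fubini's theorem, we obtain the integral form of~$\ddt\int hg=\int h\dot g+\int(\partial_th)g$. This is~\eqref{weak}.
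\end{proof}

\subsection{Evolution of the centered moments}

We will freely use H\"older's inequality in the forms~$M_j\le M_q^{j/q}$ for~$j\le q$ and~$M_iM_j\le M_{i+j}$. The variation of the selection rate across the population is measured by
\[
  a(t)=\av{(m-m(\xb))^2}^{1/2},
\]
and the gain term is denoted by~$G_q=\avv{|\frac{y_1+y_2}2|^q}$.

\begin{proposition}\label{prop-moments}
For~$2\le q\le p$ we have
\begin{gather}
  \Big|\ddt\xb\Big|\le a\sigma,\qquad\qquad \ddt M_2=-\frac12M_2-\av{\mu y^2},\label{dtM2}\\
  \ddt M_q\le G_q-M_q+\av{(m(\xb)-m)|y|^q}+(q+1)aM_q.\label{dtMq}
\end{gather}
Moreover, $G_2=\frac12M_2$ and~$G_4\le\frac12M_4$, and for every~$\varepsilon>0$ there is a constant~$C_{q,\varepsilon}$ such that
\begin{equation}\label{gain}
  G_q\le(2^{1-q}+\varepsilon)M_q+C_{q,\varepsilon}\,\sigma^q.
\end{equation}
\end{proposition}

\begin{proof}
Since~$\av y=0$, we have~$G_2=\frac12M_2$ and~$G_4=\frac18M_4+\frac38M_2^2\le\frac12M_4$. By the Cauchy--Schwarz inequality,
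\[
  |\av m-m(\xb)|\le a,\qquad |\av{\mu y}|=|\av{(m-m(\xb))y}|\le a\sigma.
\]
Then~\eqref{dtM2} and~\eqref{dtMq} follow from Lemma~\ref{lem-weak} with~$H(y)=|y|^q$, because~$\sigma M_{q-1}\le M_q$.

For~$0\le v\le u$, the mean value theorem gives~$(u+v)^q\le u^q+q(2u)^{q-1}v$. Applying this to the larger and the smaller of~$|y_1|$ and~$|y_2|$, we get
\[
  G_q\le2^{1-q}M_q+qM_1M_{q-1}\le2^{1-q}M_q+q\,\sigma M_q^{1-1/q},
\]
and Young's inequality gives~\eqref{gain}.
\end{proof}

\section{Long-time behavior of the moments}\label{sec-moments}

\subsection{Local stability of Dirac masses}

Choose~$\delta_1\in(\delta,\eta(\xb_0))$ and~$r>0$ such that~$\eta\ge\delta_1$ on~$I=[\xb_0-r,\xb_0+r]$. There is a constant~$\Lambda\ge1$ such that, whenever~$\xb\in I$, we have for all~$x\in\R$
\begin{equation}\label{bounds-m}
  |m(x)-m(\xb)|\le\Lambda(|y|+y^2),\qquad m(\xb)-m(x)\le\min\big(\tfrac12-\delta_1,\Lambda|y|\big).
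\end{equation}
Indeed, $m\ge0$ and~$m(\xb)\le\frac12-\delta_1$. It remains to use the local Lipschitz bound when~$|y|\le1$, and the quadratic growth when~$|y|\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm-stability}]
Define~$\varepsilon_0$ by~$\varepsilon_0^{1/4}=\min\big(1,\frac{\delta_1-\delta}{10\Lambda},\frac{r\delta}{4\Lambda}\big)$. Let~$[0,T)$ be the largest interval on which~$|\xb-\xb_0|<r$ and~$M_4<\varepsilon_0$. On this interval, \eqref{bounds-m} gives
\[
  a\le\Lambda(M_2^{1/2}+M_4^{1/2})\le2\Lambda M_4^{1/4}\le\frac{\delta_1-\delta}5.
\]
For~$q\in\{2,4\}$ we have~$G_q\le\frac12M_q$, so~\eqref{dtMq} and~\eqref{bounds-m} yield~$\ddt M_q\le(-\delta_1+5a)M_q\le-\delta M_q$. Hence~$M_q\le M_q^0e^{-\delta t}$, and by~\eqref{dtM2},
\[
  \Big|\ddt\xb\Big|\le2\Lambda\sqrt{M_4^0}\,e^{-\delta t/2},\qquad |\xb-\xb_0|\le\frac{4\Lambda}\delta\sqrt{M_4^0}<r.
\]
Neither condition defining~$T$ can therefore fail in finite time, and~$T=\infty$. The convergence of~$\xb$ follows by integrating its derivative.
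\end{proof}

From now on we suppose that~$M_4^0<\varepsilon_0$. The proof above shows that~\eqref{bounds-m} holds for all times, and that
\begin{equation}\label{integrable}
  \sigma\le1,\qquad \int_0^\infty(a+\sigma)\,\d t\le C.
\end{equation}
All the remaining effects of selection will be controlled by the quantity
\[
  W=M_3+M_p.
\]
Since~$|\mu|\le\Lambda(|y|+y^2+M_1+M_2)$, we have~$\av{|\mu||y|^j}\le2\Lambda(M_{j+1}+M_{j+2})$. Moreover, $M_k\le W$ for~$3\le k\le p$, and~$\sigma M_2\le M_3$. Therefore
\begin{equation}\label{selection}
  \sigma\av{|\mu||y|}\le4\Lambda W,\qquad \av{|\mu||y|^j}\le4\Lambda W\quad\text{for }2\le j\le p-2.
\end{equation}
In particular, integrating the equation for~$M_2$ in~\eqref{dtM2} gives
\begin{equation}\label{variance}
  |e^{t/2}M_2(t)-M_2^0|\le4\Lambda\int_0^te^{\tau/2}W(\tau)\,\d\tau.
\end{equation}

\subsection{Linear estimates and decay of the variance}

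We now construct the Lyapunov functional.

\begin{proof}[Proof of Proposition~\ref{prop-linear}]
First let~$q\in[3,p]$, and define~$\varepsilon>0$ by
\[
  \lambda+2\varepsilon=\min\big(1-2^{1-q},\tfrac12+\omega_*\big).
\]
We claim that, for some constant~$K>0$ independent of~$f^0$ and~$t$,
\begin{align}
  \ddt M_q&\le-\lambda M_q+K(M_p+\sigma^q)+CaM_q,\label{sys1}\\
  \ddt M_p&\le-(\lambda+\varepsilon)M_p+K\sigma^q+CaM_p,\label{sys2}\\
  \ddt\sigma^q&\le-(\lambda+\varepsilon)\sigma^q+C(a+\sigma)M_q.\label{sys3}
\end{align}
Each line comes from~\eqref{dtMq} and the second bound in~\eqref{bounds-m}.
\begin{itemize}
\item Distinguishing~$|y|\le\varepsilon/\Lambda$ from~$|y|>\varepsilon/\Lambda$, we get~$(m(\xb)-m)|y|^q\le\varepsilon|y|^q+C|y|^p$. Together with~\eqref{gain}, this gives~\eqref{sys1}.
\item For the exponent~$p$, we use~$m(\xb)-m\le\frac12-\delta$ and~\eqref{gain}. The coefficient of~$M_p$ is then~$2^{1-p}+\varepsilon-\frac12-\delta\le-(\lambda+\varepsilon)$. Since~$\sigma^p\le\sigma^q$, this gives~\eqref{sys2}.
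\item For the exponent~$2$, we get~$\ddt M_2\le-\frac12M_2+\Lambda M_3+3aM_2$. We multiply by~$\frac q2\sigma^{q-2}$ and use~$\sigma^{q-3}M_3\le M_q$ and~$\sigma^q\le M_q$. Since~$\frac q4\ge1-2^{1-q}$ for~$q\ge3$, this gives~\eqref{sys3}.
\end{itemize}
Set
\[
  \mathcal E=M_q+AM_p+B\sigma^q,\qquad A=\frac K\varepsilon,\qquad B=\frac{K(1+A)}\varepsilon.
\]
With these weights, the terms containing~$K$ cancel against those containing~$\varepsilon$, and
\[
  \ddt\mathcal E\le\big(-\lambda+C(a+\sigma)\big)\mathcal E.
\]
By~\eqref{integrable}, $\mathcal E(t)\le C\mathcal E(0)e^{-\lambda t}$. As~$\sigma^q\le M_q$, the functional~$\mathcal E$ is comparable to~$M_q+M_p$, which proves the result for~$q\ge3$. For~$q=3$, we have obtained
\begin{equation}\label{decay-W}
  W(t)\le C\,W(0)\,e^{-\lambda t}\qquad\text{for }\lambda<\tfrac12+\min\big(\tfrac14,\omega_*\big).
\end{equation}
The case~$q=2$ follows by inserting~\eqref{decay-W} in~\eqref{variance}, since then~$\lambda<\frac12$ and~$M_3^0\le M_2^0+M_p^0$.
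\end{proof}

The lower bound on the variance needs no further differential inequality.

\begin{proof}[Proof of Theorem~\ref{thm-variance}]
H\"older's inequality for the probability measure~$y^2g(0)/M_2^0$ gives
\begin{equation}\label{initial}
  M_q^0\le\kappa^{\frac{q-2}{p-2}}M_2^0\qquad\text{for }2\le q\le p.
\end{equation}
Since~$(M_2^0)^2\le M_4^0$, we have~$M_4^0\le(M_4^0/M_2^0)^2\le\kappa^{\frac4{p-2}}$, which is less than~$\varepsilon_0$ for small~$\kappa$. For~$\kappa\le1$ we also have~$W(0)\le2\kappa^{\frac1{p-2}}M_2^0$.

We insert~\eqref{decay-W}, with~$\lambda=\frac12+\frac12\min(\frac14,\omega_*)>\frac12$, in~\eqref{variance}. This gives
\[
  |\theta(t)-1|\le C\,\frac{W(0)}{M_2^0}\le C\kappa^{\frac1{p-2}},
\]
and we choose~$\kappa_0$ so that the right-hand side is at most~$\frac12$. The second estimate follows from Proposition~\ref{prop-linear}, from~\eqref{initial} and from~$M_2(t)\ge\frac12M_2^0e^{-t/2}$.
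\end{proof}

\section{Convergence to the self-similar profile}\label{sec-profile}

We work under the hypotheses of Theorem~\ref{thm-main}, so that~$0<\sigma\le1$. We compare the centered solution with the profile of the same variance, by setting
\[
  u(t,\xi)=\av{e^{-i\xi y}}=\widehat\gamma(t,\sigma\xi),\qquad v(t,\xi)=(1+\sigma|\xi|)e^{-\sigma|\xi|}=\widehat{\gamma_\infty}(\sigma\xi),
\]
and
\[
  D(t)=\sup_{\xi\ne0}\frac{|u(t,\xi)-v(t,\xi)|}{|\xi|^s}=\sigma^s\,d_s(\gamma(t),\gamma_\infty).
\]
Let~$E(z)=e^{-iz}-1+iz+\frac{z^2}2$. Since~$2<s<3$ and~$\av y=0$, we have
\begin{equation}\label{taylor}
\begin{aligned}
  |E(z)|&\le\min(z^2,|z|^3)\le|z|^s,\\
  |1-u|&\le\min(\sigma|\xi|,\sigma^2\xi^2)\le(\sigma|\xi|)^{s-1},\\
  1-e^{-\sigma|\xi|}&\le\min(1,\sigma|\xi|)\le(\sigma|\xi|)^{s-2}.
\end{aligned}
\end{equation}
Moreover,
\[
  u-1+\tfrac12\sigma^2\xi^2=\av{E(\xi y)},\qquad v-1+\tfrac12\sigma^2\xi^2=\int_0^{\sigma|\xi|}z(1-e^{-z})\,\d z.
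\]
It follows that~$D\le M_s+\sigma^s\le2M_s$. Thus~$D$ is locally bounded, and it is measurable as a supremum of continuous functions.

\begin{proposition}\label{prop-fourier}
Let~$\beta=1-2^{1-s}$ and~$J(t)=\int_0^te^{\beta\tau}W(\tau)\,\d\tau$. Then for all~$t\ge0$,
\[
  D(t)\le e^{-\beta t}\big(D(0)+10\Lambda J(t)\big).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem-weak} with~$H(y)=e^{-i\xi y}$ gives
\[
  \partial_tu=u(t,\tfrac\xi2)^2-u-\av{\mu e^{-i\xi y}}-i\xi\av{\mu y}u.
\]
A direct computation gives~$\partial_tv=-\frac12\big(\ddt M_2\big)\xi^2e^{-\sigma|\xi|}$ and~$v(t,\frac\xi2)^2-v=\frac14M_2\,\xi^2e^{-\sigma|\xi|}$. Hence, by~\eqref{dtM2},
\[
  \partial_tv=v(t,\tfrac\xi2)^2-v+\tfrac12\av{\mu y^2}\,\xi^2e^{-\sigma|\xi|}.
\]
We subtract the two equations and write~$e^{-i\xi y}=1-i\xi y-\frac12\xi^2y^2+E(\xi y)$. Since~$\av\mu=0$, we find
\[
  \partial_t(u-v)+(u-v)=u(t,\tfrac\xi2)^2-v(t,\tfrac\xi2)^2+R,
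\]
where
\[
  R=-\av{\mu E(\xi y)}+i\xi\av{\mu y}(1-u)+\tfrac12\xi^2\av{\mu y^2}\big(1-e^{-\sigma|\xi|}\big).
\]
By~\eqref{taylor} and~\eqref{selection}, with~$\sigma\le1$ and~$s\le p-2$,
\[
  |R|\le|\xi|^s\Big(\av{|\mu||y|^s}+\sigma^{s-1}\av{|\mu||y|}+\tfrac12\sigma^{s-2}\av{|\mu|y^2}\Big)\le10\Lambda W|\xi|^s.
\]
Since~$|u|\le1$ and~$|v|\le1$, we also have~$|u(t,\frac\xi2)^2-v(t,\frac\xi2)^2|\le2^{1-s}D|\xi|^s$. Integrating in time and taking the supremum over~$\xi$, we obtain
\[
  e^tD(t)\le D(0)+\int_0^te^\tau\big(2^{1-s}D(\tau)+10\Lambda W(\tau)\big)\,\d\tau,
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

It remains to divide by~$\sigma^s$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have~$\sigma^s=(M_2^0)^{s/2}\,\theta^{s/2}e^{-st/4}$ and~$\lambda_s=\beta-\frac s4$, so Proposition~\ref{prop-fourier} reads
\[
  d_s(\gamma(t),\gamma_\infty)\le e^{-\lambda_st}\,(M_2^0)^{-s/2}\,\theta^{-s/2}\big(D(0)+10\Lambda J\big).
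\]
As~$\theta\in[\frac12,\frac32]$ and~$\beta\ge\frac12$, estimate~\eqref{variance} gives~$\theta^{-s/2}\le1+C|\theta-1|\le1+CJ/M_2^0$. We also have~$\theta^{-s/2}\le C$, and~$D(0)\le2M_s^0\le2M_2^0$ by~\eqref{initial}. Hence~$\theta^{-s/2}(D(0)+10\Lambda J)\le D(0)+CJ$, that is,
\[
  d_s(\gamma(t),\gamma_\infty)\le e^{-\lambda_st}\Big(d_s(\gamma_0,\gamma_\infty)+C(M_2^0)^{-s/2}J(t)\Big).
\]
By~\eqref{decay-W} and~\eqref{initial}, $W(\tau)\le C\kappa^{\frac1{p-2}}M_2^0\,e^{-(\frac12+\omega)\tau}$, and~\eqref{main} follows.

Finally, $\frac12-2^{1-s}<\frac14$ for every~$s<3$. If~$\frac12-2^{1-s}<\omega_*$, we may therefore choose~$\omega>\frac12-2^{1-s}$. The integral in~\eqref{main} is then bounded, which gives~\eqref{main-rate}.
\end{proof}

\begin{remark}\label{rk-sharp}
The restriction on~$s$ in~\eqref{main-rate} cannot be removed. Suppose that~$f^0$ has an atom at a point~$x_*$ with~$m(x_*)=\inf m=0$, and that~$\eta_\infty=\eta(\xb_\infty)$ is less than~$\frac14$, so that~$x_*\ne\xb_\infty$. By~\eqref{mild}, $f(t)(\{x_*\})\ge f^0(\{x_*\})$. Since~$\rho^{-1}\ddt\rho=1-\av m$ converges exponentially fast to~$\frac12+\eta_\infty$, we get~$g(t)(\{x_*\})\ge c\,e^{-(\frac12+\eta_\infty)t}$, where~$c$ denotes positive constants depending on the solution.

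Let~$\chi\ge0$ be smooth and compactly supported, equal to~$1$ at~$x_*$ and to~$0$ near~$\xb_\infty$. The density~$\Gamma=\sigma^{-1}\gamma_\infty(y/\sigma)$ satisfies~$\int\chi\Gamma=O(\sigma^3)=O(e^{-3t/4})$. Fourier inversion gives~$|\int\chi(g-\Gamma)|\le\frac D{2\pi}\int|\xi|^s|\widehat\chi|\,\d\xi$. For large~$t$ we thus have~$D\ge c\,e^{-(\frac12+\eta_\infty)t}$, and so
\[
  d_s(\gamma(t),\gamma_\infty)\ge c\,e^{-(\eta_\infty-\frac{s-2}4)t}.
\]
Consequently, \eqref{main-rate} fails when~$\frac12-2^{1-s}>\eta_\infty$, whereas it holds when~$\frac12-2^{1-s}<\omega_*$. Both thresholds are arbitrarily close to~$\eta(\xb_0)$ if~$p$ is large, $\delta$ is close to~$\eta(\xb_0)$ and~$\kappa$ is small.
\end{remark}

\end{document}
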